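\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\per}{\mathcal T}
\newcommand{\LR}[1]{\mathrm L^{#1}}
\newcommand{\WS}[1]{\mathrm W^{#1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\pt}{\partial_t}
\newcommand{\pz}{\partial_z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Div}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{Fluid-plate interaction under periodic forcing of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A viscous incompressible fluid in a three-dimensional periodic cell is bounded by a rigid wall and a Kirchhoff--Love plate, and is driven by time-periodic forces. Celik and Kyed constructed time-periodic solutions when the forces are small and the plate has internal damping. We remove each of these hypotheses. With internal damping, a time-periodic weak solution exists for all square-integrable forces, however large. Contact with the wall is admitted, and in general it cannot be avoided. Without internal damping, small forces produce a strong time-periodic solution with maximal $\LR2$ regularity in the fluid, whereas the maximal $\LR q$ estimate fails for every $q\neq2$. When both hypotheses are dropped, we show that a periodic load on the plate admits a time-periodic solution unless smaller multiples of it bring the plate arbitrarily close to the wall.
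\end{abstract}

\section{Introduction}

We ask whether a time-periodic force can drive a thin elastic plate into resonance when the plate bounds a layer of viscous incompressible fluid. Celik and Kyed \cite{CK} found a time-periodic, and thus non-resonant, motion under two hypotheses: the force is small, and the plate has internal damping. We remove each of the two and determine what has to be given up in return.

Fix $\per,L>0$ and put
\[
\T:=\R/\per\Z,\qquad \omega:=(\R/L\Z)^2,\qquad \Omega:=\omega\times(0,1).
\]
We write $x=(x',z)$ for points and $u=(u',u_3)$ for vectors. A prime on a differential operator refers to $x'$ and is omitted for functions on $\omega$. The displacement of the plate is $\eta\colon\T\times\omega\to\R$, and $H:=1+\eta$ is the thickness of the fluid layer. The fluid occupies
\[
\Omega_\eta(t):=\{(x',z)\mid 0<z<H(t,x')\},\qquad \Omega_\eta^\T:=\bigcup_{t\in\T}\{t\}\times\Omega_\eta(t).
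\]
This domain is parametrized over $\Omega$ by $\phi_\eta(t)(x',z):=(x',H(t,x')z)$. A force $h$ on $\T\times\omega$ acts on the plate. A force $f$ on $\T\times\Omega$ acts on the fluid through $f_\eta:=f\circ\phi_\eta^{-1}$. Let $\mu_f>0$ be the viscosity, $\mu_s\ge0$ the coefficient of internal damping, and
\[
\mathrm T(u,p):=\mu_f(\nabla u+\nabla u^\top)-pI,\qquad \nu_\eta:=(-\nabla\eta,1).
\]
The time-periodic motions are the solutions of
\begin{equation}\label{sys}
\left\{\begin{aligned}
\pt^2\eta+\Delta^2\eta-\mu_s\Delta\pt\eta&=h-e_3\cdot\mathrm T(u,p)\nu_\eta|_{z=H}&&\text{in }\T\times\omega,\\
\pt u-\mu_f\Delta u+(u\cdot\nabla)u+\nabla p&=f_\eta,\qquad \Div u=0&&\text{in }\Omega_\eta^\T,\\
u|_{z=H}=\pt\eta\,e_3,\qquad u|_{z=0}&=0,\qquad \textstyle\int_\omega\eta\dd x'=0.
\end{aligned}\right.
\end{equation}
Up to the reflection $z\mapsto1-z$ this is the system of \cite{CK}, except that $\nu_\eta$ is normalized there. We keep the area element, as in \cite{CDEG,GH}, because the energy balance depends on it. Theorem \ref{thmSmall} below holds with either convention.

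The main theorem of \cite{CK} assumes that $\mu_s>0$, that $q\in(2,\infty)$, and that $(f,h)$ is small in $\LR q(\T\times\Omega)^3\times\LR q(\T;\WS{1-1/q,q}(\omega))$. It yields a solution with maximal $\LR q$ regularity.

A large force may press the plate against the wall, so we need a notion of solution that admits contact. We adapt the one introduced for beams in \cite{CGH}. Extend $u$ to a field $U$ on $\T\times\omega\times\R$ by setting $U:=0$ for $z\le0$ and $U:=\pt\eta\,e_3$ above the plate. A \emph{test pair} consists of a smooth solenoidal field $\varphi$ on $\T\times\omega\times\R$ and a smooth function $\zeta$ on $\T\times\omega$ such that, for some $\kappa>0$,
\begin{equation}\label{test}
\varphi=0\quad\text{for }z\le\kappa,\qquad \varphi=\zeta e_3\quad\text{for }z\ge H-\kappa.
\end{equation}
In particular, $\zeta=0$ where $H\le2\kappa$. Put
\begin{align*}
\mathcal R(\varphi,\zeta):={}&\int_{\Omega_\eta(t)}\big(u\cdot\pt\varphi+u\otimes u:\nabla\varphi-\mu_f\nabla u:\nabla\varphi+f_\eta\cdot\varphi\big)\dd x\\
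&+\int_\omega\big(\pt\eta\,\pt\zeta-\Delta\eta\,\Delta\zeta-\mu_s\nabla\pt\eta\cdot\nabla\zeta\big)\dd x'+\langle h,\zeta\rangle.
\end{align*}

\begin{defn}\label{defWeak}
A pair $(u,\eta)$ is a \emph{weak solution} to \eqref{sys} if
\begin{enumerate}
\item[(i)] $\eta\in\LR\infty(\T;\WS{2,2}(\omega))\cap\WS{1,\infty}(\T;\LR2(\omega))$, $\mu_s\nabla\pt\eta\in\LR2$, $\int_\omega\eta=0$ and $H\ge0$;
\item[(ii)] $\norm{u(t)}_{\LR2(\Omega_\eta(t))}$ is essentially bounded, $\nabla u\in\LR2(\Omega^\T_\eta)$, and on $\T\times\omega\times\R$ we have $\Div U=0$ and $\nabla U'\in\LR2$;
\item[(iii)] $\int_\T\mathcal R(\varphi,\zeta)\dd t=0$ for every test pair;
\item[(iv)] $\int_\T\big(\mu_f\norm{\nabla u}_2^2+\mu_s\norm{\nabla\pt\eta}_2^2\big)\dd t\le\int_{\Omega_\eta^\T}f_\eta\cdot u+\int_\T\langle h,\pt\eta\rangle\dd t$.
\end{enumerate}
\end{defn}

By (i), $\eta$ is continuous. By (ii), $\pz U\in\LR2$, so $U$ is continuous on almost every vertical line. This expresses both no-slip conditions. A regular solution with $H>0$ satisfies (iii), and (iv) with equality, by integration by parts; here one uses that $\nu_\eta\cdot\pz u=\Div u=0$ on the plate.

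Our main result dispenses with smallness altogether.

\begin{thm}\label{thmMain}
Let $\mu_s>0$. For every $(f,h)\in\LR2(\T\times\Omega)^3\times\LR2(\T;\WS{-1,2}(\omega))$ there is a weak solution to \eqref{sys} with $\eta\in\LR2(\T;\WS{3,2}(\omega))$. It satisfies
\[
\operatorname*{ess\,sup}_{t\in\T}\big(\norm u_2^2+\norm{\pt\eta}_2^2+\norm\eta_{2,2}^2\big)+\int_\T\big(\norm{\nabla u}_2^2+\norm{\nabla\pt\eta}_2^2+\norm\eta_{3,2}^2\big)\dd t\le C,
\]
where $C$ depends only on $L,\per,\mu_f,\mu_s$ and the norms of $f$ and $h$.
\end{thm}

The $\WS{3,2}$ regularity is an essential part of the statement. For zero forces, $u=0$ and $H=c(r^2-|x'|^2)_+^2$, with $r$ small and $c$ fixed by the volume, is a weak solution of arbitrarily large energy. Such artificially clamped states do not lie in $\WS{3,2}$. Contact itself, on the other hand, has to be admitted:

\begin{prop}\label{propContact}
Let $\mu_s\ge0$, $f=0$, and let $h\in\LR2(\omega)$ be independent of time with mean zero. Let $\eta_h$ be the solution of $\Delta^2\eta_h=h$ with mean zero. A weak solution with $\min H>0$ exists if and only if $\min\eta_h>-1$, and it then equals $(0,\eta_h)$. In particular, for $h\ne0$ every large multiple of $h$ forces contact.
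\end{prop}

We turn to the internal damping. Set
\begin{align*}
\mathcal U&:=\WS{1,2}(\T;\LR2(\Omega))\cap\LR2(\T;\WS{2,2}(\Omega)),\\
\mathcal S&:=\WS{2,2}(\T;\WS{-1/2,2}(\omega))\cap\LR2(\T;\WS{7/2,2}(\omega)),\\
\mathcal X&:=\mathcal U^3\times\LR2(\T;\WS{1,2}(\Omega))\times\mathcal S,\qquad
\mathcal Y:=\LR2(\T\times\Omega)^3\times\LR2(\T;\WS{1/2,2}(\omega)).
\end{align*}
The space $\mathcal Y$ contains all the data spaces of \cite{CK}.

\begin{thm}\label{thmSmall}
There are $\varepsilon,C>0$, independent of $\mu_s\ge0$, with the following property. If $\norm{(f,h)}_{\mathcal Y}\le\varepsilon$, then \eqref{sys} has a solution with $\min H>0$ and
\[
\norm{(u\circ\phi_\eta,p\circ\phi_\eta,\eta)}_{\mathcal X}\le C\norm{(f,h)}_{\mathcal Y}.
\]
It is the only solution for which this norm is at most $C\varepsilon$.

If $\mu_s=0$ and $q\in(1,\infty)\setminus\{2\}$, there is no constant $C_q$ such that these solutions satisfy
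\begin{equation}\label{Lq}
\norm{u\circ\phi_\eta}_{\LR q(\T;\WS{2,q}(\Omega))}\le C_q\norm h_{\LR q(\T;\WS{1-1/q,q}(\omega))}
\end{equation}
for $f=0$ and all sufficiently small trigonometric polynomials $h$.
\end{thm}

We do not know whether weak solutions exist for arbitrary forces when $\mu_s=0$. For forces on the plate, we prove that the only possible obstruction is the closing of the gap.

\begin{thm}\label{thmBoth}
Let $\mu_s=0$, $h\in\LR2(\T;\WS{1/2,2}(\omega))$ and $\delta\in(0,1)$. There are $\lambda\in(0,1]$ and a weak solution to \eqref{sys} with forces $(0,\lambda h)$ such that $H\ge\delta$ and
\[
\lambda=1\qquad\text{or}\qquad\min H=\delta.
\]
Its energy is bounded in terms of $\delta,L,\per,\mu_f$ and the norm of $h$.
\end{thm}

Theorem \ref{thmSmall} rests on the linearization
\begin{equation}\label{lin}
\left\{\begin{aligned}
\pt^2\eta+\Delta^2\eta-\mu_s\Delta\pt\eta&=h-e_3\cdot\mathrm T(u,p)e_3|_{z=1}&&\text{in }\T\times\omega,\\
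\pt u-\mu_f\Delta u+\nabla p&=f,\qquad\Div u=0&&\text{in }\T\times\Omega,\\
u|_{z=1}=\pt\eta\,e_3,\qquad u|_{z=0}&=0,\qquad\textstyle\int_\omega\eta\dd x'=0.
\end{aligned}\right.
\end{equation}
It is remarked in \cite{CK} that, for $\mu_s=0$, the method used there gives only $\LR2$ estimates. This restriction turns out to belong to the equations.

\begin{thm}\label{thmLin}
For every $(f,h)\in\mathcal Y$, system \eqref{lin} has a unique solution in $\mathcal X$, and $\norm{(u,p,\eta)}_{\mathcal X}\le C\norm{(f,h)}_{\mathcal Y}$ with $C$ independent of $\mu_s\ge0$. If $\mu_s=0$, $f=0$ and $q\in(1,\infty)\setminus\{2\}$, then no estimate
\begin{equation}\label{LqLin}
\norm u_{\LR q(\T;\WS{2,q}(\Omega))}\le C_q\norm h_{\LR q(\T;\WS{1-1/q,q}(\omega))}
\end{equation}
holds for all trigonometric polynomials $h$.
\end{thm}

The difficulty in Theorem \ref{thmMain} is that the energy balance over a period controls the dissipation but not the elastic energy. The known remedy \cite{MS} is to test with a solenoidal extension of $\eta$, which degenerates as the gap closes. We test with $-\Delta\eta$ instead, extended as in the distance estimate of Grandmont and Hillairet \cite{GH}. This is a relative of the thin-film entropy of Bernis and Friedman \cite{BF}. The leading viscous term is then the time derivative of $\int_\omega H^{-1}$, which disappears over a period. Our main observation is that all other terms can be bounded without any control of $H^{-1}$. Owing to the volume constraint, they also grow more slowly than the elastic term. The negative part of Theorem \ref{thmLin} adapts Fefferman's argument for the disc multiplier \cite{Fe} to the resonant frequencies of the plate.

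Time-periodic weak solutions for small forces are due to M\^indril\u a and Schwarzacher \cite{MS}, whose plate is undamped. Nonlinear plates were treated by M\^indril\u a \cite{Mi}, who also applies a Leray--Schauder argument to the coupled Galerkin system. Strong time-periodic solutions for small data appear in \cite{Ca} for a damped beam, in \cite{CK}, and in \cite{BMR} for a multilayered structure. The article \cite{KMNT} treats a compressible planar flow in a geometry that excludes contact. For the initial-value problem, weak solutions with contact were constructed in two dimensions in \cite{CGH}, and a conditional no-contact result in three dimensions is given in \cite{BKLM}. Strong solutions without internal damping were obtained in \cite{BT,BMSS,Liu}. The regularity in $\mathcal S$ is the one found for beams in \cite{Liu}, where the damping is also removed from the distance estimate in two dimensions. To our knowledge, Theorem \ref{thmMain} is the first existence result for the time-periodic problem \eqref{sys} without a restriction on the size of the forces, and Theorem \ref{thmSmall} is the first on strong solutions to \eqref{sys} with $\mu_s=0$.

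\section{Preliminaries}

The symbols $\norm\cdot_q$ and $\norm\cdot_{s,q}$ denote spatial Lebesgue and Sobolev norms over the domain of the function in question. For a field $B$ with values in $\R^2$, the field
\[
\mathcal CB:=(\pz B,-\Div'B)
\]
is solenoidal. Conversely, a solenoidal field $\varphi$ that vanishes for $z\le0$ equals $\mathcal CB$ with $B:=\int_0^z\varphi'$.

In the next two lemmas, $M\ge1$ and $H$ is a smooth positive function on $\omega$ with
\begin{equation}\label{Hass}
\int_\omega H=|\omega|,\qquad\norm{\Delta H}_2^2\le2M^3.
\end{equation}
The constants depend only on $L$. We put
\[
w_2:=|\nabla^2H|+\frac{|\nabla H|^2}H,\qquad w_3:=|\nabla^3H|+w_2\frac{|\nabla H|}H.
\]

\begin{lem}[Height]\label{lemH}
We have
\begin{gather}
\norm H_\infty\le CM,\qquad\norm{\nabla^2H}_2\le C\norm{\nabla^3H}_2^{3/4},\label{H1}\\
\norm{w_2}_2\le CM^{3/2},\qquad\norm{w_2}_4\le CM^{3/4}\norm{\nabla^3H}_2^{1/2},\label{H2}\\
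\int_\omega Hw_3^2\le C\big(M\norm{\nabla^3H}_2^2+M^3\norm{\nabla^3H}_2\big),\label{H3}\\
|\nabla H|\le CM^{1/2}\norm{\nabla^3H}_2^{1/3}H^{1/3}.\label{H4}
\end{gather}
\end{lem}

\begin{proof}
The Fourier coefficients of $H$ are bounded because $\norm H_1=|\omega|$. Splitting the Fourier series at $|\xi|=N$ gives
\[
\norm H_\infty\le C(1+N^2+N^{-1}\norm{\nabla^2H}_2),\qquad\norm{\nabla^2H}_2^2\le C(N^6+N^{-2}\norm{\nabla^3H}_2^2).
\]
Optimizing in $N$ yields \eqref{H1}. For $r\ge2$, an integration by parts gives
\[
\int_\omega\frac{|\nabla H|^{2r}}{H^r}=\frac1{r-1}\int_\omega H^{1-r}\Div\big(|\nabla H|^{2r-2}\nabla H\big)\le C_r\int_\omega\Big(\frac{|\nabla H|^2}H\Big)^{r-1}|\nabla^2H|.
\]
Hence $\norm{w_2}_r\le C_r\norm{\nabla^2H}_r$, an inequality of Lions and Villani \cite{LV}. Now \eqref{H2} and \eqref{H3} follow from $Hw_3^2\le2H|\nabla^3H|^2+2w_2^3$ and the two-dimensional interpolation inequalities
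\[
\norm{\nabla^2H}_4^2\le C\norm{\nabla^2H}_2\norm{\nabla^3H}_2,\qquad\norm{\nabla^2H}_3^3\le C\norm{\nabla^2H}_2^2\norm{\nabla^3H}_2.
\]
Finally, we use Glaeser's argument. By Morrey's inequality, the $C^{1/2}$ seminorm of $\nabla H$ is at most $C\norm{\nabla^2H}_4$. Moving a distance $r>0$ in the direction $-\nabla H(x')$, we find
\[
0\le H(x')-r|\nabla H(x')|+Cr^{3/2}\norm{\nabla^2H}_4.
\]
Thus $|\nabla H|\le CH^{1/3}\norm{\nabla^2H}_4^{2/3}$, which gives \eqref{H4}.
\end{proof}

\begin{lem}[Velocity]\label{lemU}
Let $u$ be smooth on $\{0\le z\le H\}$ with $u|_{z=0}=0$ and $u|_{z=H}=ve_3$, where $\int_\omega v=0$. Extend $u$ to $U$ by $ve_3$ above the graph of $H$, and set
\[
m^2:=\int_0^H|u|^2\dd z,\qquad d^2:=\int_0^H|\nabla u|^2\dd z,\qquad D:=\norm{\nabla u}_2^2+\norm{\nabla v}_2^2.
\]
Then
\begin{gather}
|u|\le z^{1/2}d,\qquad m\le Hd,\qquad|v|\le H^{1/2}d,\label{U1}\\
\int_0^\infty\norm{U'(\cdot,z)}_{1,2}^2\dd z\le C\norm{\nabla u}_2^2,\qquad\norm u_2^2\le CM^{1/6}D.\label{U2}
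\end{gather}
If $\norm u_2^2+\norm v_2^2\le2M^3$, then also
\begin{equation}\label{U3}
\norm m_4\le CM^{5/4}D^{1/4}.
\end{equation}
\end{lem}

\begin{proof}
Integration along vertical lines gives \eqref{U1}, and with it the parts of \eqref{U2} that come from $z<2$. For $z\ge2$, the set $\omega_z:=\{H>z\}$ has measure at most $|\omega|/z\le|\omega|/2$. The function $U(\cdot,z)-ve_3$ vanishes outside $\omega_z$. Poincar\'e's inequality on $\omega$ therefore gives the first estimate in \eqref{U2}, and also
\[
\norm{U(\cdot,z)}_{1,2}^2\le C\big(\norm{\nabla'u(\cdot,z)}_{\LR2(\omega_z)}^2+\norm{\nabla v}_2^2\big).
\]
By H\"older's inequality and the embedding $\WS{1,2}(\omega)\subset\LR{12}(\omega)$,
\[
\int_{\omega_z}|u|^2\dd x'\le Cz^{-5/6}\norm{U(\cdot,z)}_{1,2}^2.
\]
Integration over $2<z<Z:=\max H\le CM$ gives the second estimate in \eqref{U2}. Finally,
\[
\norm m_4^2\le\int_0^Z\norm{U(\cdot,z)}_4^2\dd z\le C\int_0^Z\norm{U(\cdot,z)}_2\norm{U(\cdot,z)}_{1,2}\dd z\le C(M^4)^{1/2}(MD)^{1/2}.\qedhere
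\]
\end{proof}

From now on in this section, $H\ge0$ is merely continuous. Fix $Z>\max H+1$ and put $\Omega_Z:=\omega\times(0,Z)$. Let $\cV(H)$ be the space of solenoidal fields $U\in\LR2_{\rm loc}(\omega\times\R)^3$ such that $\nabla U'\in\LR2$, $U=0$ for $z<0$, and $U'=0$ for $z>H$. Above the graph of $H$, such a field equals $v(x')e_3$. If $\Phi\in\cV(H)$ equals $\zeta e_3$ there, we set
\[
(U,\Phi)_H:=\int_{0<z<H}U\cdot\Phi\dd x+\int_\omega v\zeta\dd x'.
\]
On $\cV(H)$ this scalar product is equivalent to that of $\LR2(\Omega_Z)$. Let $\cV_0(H)$ consist of the smooth fields in $\cV(H)$ that satisfy \eqref{test} for some $\kappa>0$.

\begin{lem}[Density]\label{lemDense}
If $H$ is Lipschitz continuous or strictly positive, then $\cV_0(H)$ is dense in $\cV(H)$ with respect to the norm of $\LR2(\Omega_Z)$.
\end{lem}

\begin{proof}
Write $U=\mathcal CA$ with $A:=\int_0^zU'\in\WS{1,2}(\Omega_Z)^2$. It suffices to approximate $A$ in $\WS{1,2}(\Omega_Z)$ by smooth fields that vanish near $\{z\le0\}$ and are independent of $z$ near $\{z\ge H\}$.

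We may assume that $A=0$ wherever $H<\kappa$, for some $\kappa>0$. This is clear if $H>0$. Otherwise, let $\vartheta$ be smooth with $\vartheta=0$ on $[0,1]$ and $\vartheta=1$ on $[2,\infty)$. We have $|A|\le H^{3/2}d$ with $d:=(\int|\pz U'|^2\dd z)^{1/2}\in\LR2(\omega)$, and therefore $|A||\nabla\vartheta(H/\kappa)|\le C\kappa^{1/2}d$. Moreover, $A$ and $\nabla A$ vanish almost everywhere on $\{H=0\}\times\R$. Hence $\vartheta(H/\kappa)A\to A$ in $\WS{1,2}(\Omega_Z)$ as $\kappa\to0$.

The field $A(x',(1+\sigma)z-\sigma\kappa/2)$ tends to $A$ as $\sigma\downarrow0$. With $\kappa':=\sigma\kappa/(2+2\sigma)$, it vanishes for $z\le\kappa'$ and is independent of $z$ for $z\ge H-\kappa'$. Mollification completes the proof.
\end{proof}

\begin{lem}[Compactness]\label{lemComp}
Let $H_j\ge0$ be continuous with $H_j\to H$ uniformly. Let $U_j\in\cV(H_j)$, and suppose that $\norm{\nabla U_j}_{\LR2(\{0<z<H_j\})}$ is bounded. Then a subsequence converges in $\LR2(\Omega_Z)$ to an element of $\cV(H)$.
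\end{lem}

\begin{proof}
The functions $d_j:=(\int|\pz U_j|^2\dd z)^{1/2}$ are bounded in $\LR2(\omega)$, and
\[
|U_j(x',z)-U_j(x',\tilde z)|\le|z-\tilde z|^{1/2}d_j(x').
\]
By Rellich's theorem, a subsequence converges in $\LR2$ on each set $K_\sigma:=\{\sigma\le z\le H-\sigma\}$, $\sigma>0$. Let $V:=U_j-U_l$, where $H_j$ and $H_l$ are $\sigma$-close to $H$. If $z<\sigma$ or $H(x')\le3\sigma$, then $|V|\le C\sigma^{1/2}(d_j+d_l)$. At the remaining points outside $K_\sigma$, the value of $V$ differs by at most this amount from its mean over $H-2\sigma<z<H-\sigma$. Thus
\[
\norm V_{\LR2(\Omega_Z)}\le C\sigma^{1/2}+C_\sigma\norm V_{\LR2(K_\sigma)},
\]
and the subsequence is a Cauchy sequence. The conditions that define $\cV(H)$ pass to the limit.
\end{proof}

\section{Linearized system}

We expand \eqref{lin} in the modes $e^{ikt+i\xi\cdot x'}$, where $k\in\frac{2\pi}\per\Z$ and $\xi\in(\frac{2\pi}L\Z)^2$, and we write $\rho:=|\xi|$. On the plate we have $\pz u_3=-\Div'u'=0$, so the right-hand side of the plate equation is $h+p|_{z=1}$.

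\subsection{Resolvent problem}

Fix $(k,\xi)$. The Fourier coefficients $u,p,f$ are functions of $z\in(0,1)$, while $\eta$ and $h$ are numbers. Here $\nabla=(i\xi,\pz)$, and $\norm\cdot$ is the norm of $\LR2(0,1)$. With $v:=ik\eta$, the equations read
\begin{equation}\label{res}
\begin{gathered}
(\rho^4-k^2+ik\mu_s\rho^2)\eta=h+p(1),\qquad iku-\mu_f\Delta u+\nabla p=f,\\
\Div u=0,\qquad u(0)=0,\qquad u(1)=ve_3,
\end{gathered}
\end{equation}
and $\eta=0$ if $\xi=0$. We use the classical estimate for the steady Stokes problem \cite[Theorem IV.6.1]{Ga}, whose proof applies equally to the periodic layer. If $-\mu_f\Delta u+\nabla p=g$ and $\Div u=0$ in $\Omega$, then
\begin{equation}\label{stokes}
\norm u_{2,2}+\norm{\nabla p}_2\le C\big(\norm g_2+\norm u_{\WS{3/2,2}(\partial\Omega)}\big).
\end{equation}

\begin{lem}[Existence and estimate]\label{lemRes}
Problem \eqref{res} has a unique solution. With $C$ independent of $k$, $\xi$ and $\mu_s$,
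\[
|k|\norm u+\sum_{j=0}^2\norm{\nabla^ju}+\norm p+\norm{\nabla p}+\frac{k^2+\rho^4}{(1+\rho)^{1/2}}|\eta|\le CF,\qquad F:=\norm f+(1+\rho)^{1/2}|h|.
\]
\end{lem}

\begin{proof}
If $\xi=0$, then $\eta=0$ and $u_3=0$. The horizontal part solves $iku'-\mu_f\pz^2u'=f'$ with Dirichlet conditions, and the pressure is given by $\pz p=f_3$ and $p(1)=-h$. The claim is immediate in this case.

Let $\xi\ne0$, so that $\rho\ge2\pi/L$. For given $v$, the fluid equations have a unique solution by the Lax--Milgram theorem and \eqref{stokes}. It satisfies
\begin{equation}\label{resE}
ik\norm u^2+\mu_f\norm{\nabla u}^2+p(1)\bar v=\int_0^1f\cdot\bar u\dd z.
\end{equation}
By linearity, $p(1)=p_f-\Lambda v$, where $p_f$ depends only on $f$. Identity \eqref{resE} with $f=0$ shows that $\Lambda=\Lambda(k,\xi)$ has positive real part. The plate equation becomes
\begin{equation}\label{symbol}
\big(\rho^4-k^2+ik(\mu_s\rho^2+\Lambda)\big)\eta=h+p_f.
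\end{equation}
The factor on the left never vanishes, which gives existence and uniqueness.

Multiplying the plate equation by $\bar v$ and adding \eqref{resE}, we obtain
\begin{equation}\label{resE2}
ik\big(\norm u^2+|v|^2-\rho^4|\eta|^2\big)+\mu_f\norm{\nabla u}^2+\mu_s\rho^2|v|^2=\int_0^1f\cdot\bar u\dd z+h\bar v.
\end{equation}
Incompressibility gives $|v|^2\le2\norm{u_3}\norm{\pz u_3}\le2\rho\norm u^2$. Hence the right-hand side of \eqref{resE2} is at most $CF\norm u$ in modulus. The real part of \eqref{resE2} yields $\rho^2\norm u\le CF$. If $|k|\ge\rho^2$, then $\rho^4|\eta|^2\le|v|^2$, and the imaginary part yields $|k|\norm u\le CF$. Thus, for all $k$,
\[
(|k|+\rho^2)\norm u\le CF,\qquad\rho^{3/2}|v|+\rho^{-1/2}k^2|\eta|\le CF.
\]
Now \eqref{stokes} with $g=f-iku$ bounds $u$ and $p$ as claimed, and $\rho^{1/2}|p(1)|\le CF$ follows by the trace inequality. Finally, $|\rho^4-k^2||\eta|\le|h|+|p(1)|$, so $\rho^{7/2}|\eta|\le CF$.
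\end{proof}

\subsection{Time-periodic problem}

\begin{proof}[Proof of Theorem \ref{thmLin}]
The first assertion follows from Lemma \ref{lemRes} and Parseval's identity. For the second, let $\mu_s=0$ and $f=0$, and suppose that \eqref{LqLin} holds. It then also holds for complex $h$.

\emph{Step 1: the symbol.} We claim that
\begin{equation}\label{Lambda}
\Lambda(k,\xi)/\rho\to\Lambda_0:=\mu_f\sigma_0(1+\sigma_0)\qquad\text{as }\rho\to\infty,\ k/\rho^2\to1,
\end{equation}
where $\sigma_0:=\sqrt{1+i/\mu_f}$. Put $\sigma:=\sqrt{\rho^2+ik/\mu_f}$, with both roots in the right half-plane. For $v=1$, the component $u_3$ solves
\[
(\pz^2-\rho^2)(\pz^2-\sigma^2)u_3=0,\qquad u_3(1)=1,\qquad\pz u_3(1)=u_3(0)=\pz u_3(0)=0.
\]
The horizontal divergence of the momentum equation gives $\Lambda=-\mu_f\rho^{-2}\pz^3u_3(1)$. Expand $u_3$ in $e^{\rho(z-1)}$, $e^{\sigma(z-1)}$, $e^{-\rho z}$, $e^{-\sigma z}$, and divide the two conditions on $\pz u_3$ by $\rho$. The matrix of the resulting system tends to an invertible block diagonal matrix. The coefficients therefore tend to $(\sigma_0,-1,0,0)/(\sigma_0-1)$, and \eqref{Lambda} follows. Note that $\gamma:=\frac12\operatorname{Re}\Lambda_0>0$.

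\emph{Step 2: a square function estimate.} Let $\alpha_1,\dots,\alpha_J\in[1,2]$, and let $g_j(t,x_1)$ be trigonometric polynomials. For a large integer $N$, choose $\xi_j\in\frac{2\pi}L\Z$ closest to $N\alpha_j$, and $k_j\in\frac{2\pi}\per\Z$ closest to $\xi_j^2-\frac12N\alpha_j\operatorname{Im}\Lambda_0$. With signs $\epsilon_j=\pm1$, put
\[
h:=\sum_j\epsilon_je^{i(k_jt+\xi_jx_1)}g_j(Nt,x_1).
\]
The spatial frequencies of $h$ and $\pt\eta$ satisfy $N/2\le\rho\le3N$. The trace theorem, \eqref{LqLin} and Bernstein's inequalities thus give $N\norm{\pt\eta}_{\LR q}\le C\norm h_{\LR q}$.

By \eqref{symbol}, $\pt\eta$ arises from $h$ through the multiplier $(\Lambda+i(k-\rho^4/k))^{-1}$. Let $(\tau,\theta)$ be a frequency of $g_j$. At $k=k_j+N\tau$ and $\xi=(\xi_j+\theta,0)$, \eqref{Lambda} gives
\[
\frac N{\Lambda+i(k-\rho^4/k)}\longrightarrow\frac12\cdot\frac1{\gamma\alpha_j+i(\tau-2\alpha_j\theta)}\qquad(N\to\infty).
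\]
The limit is the symbol of $\frac12K_j$, where
\[
K_jg(t,x_1):=\int_0^\infty e^{-\gamma\alpha_js}g(t-s,x_1+2\alpha_js)\dd s.
\]
We average over the signs with Khintchine's inequality, use that $t\mapsto Nt$ preserves the measure on $\T$, and let $N\to\infty$. This yields
\begin{equation}\label{square}
\Big\|\Big(\sum_j|K_jg_j|^2\Big)^{1/2}\Big\|_{\LR q}\le C\Big\|\Big(\sum_j|g_j|^2\Big)^{1/2}\Big\|_{\LR q}
\end{equation}
on $\T\times\R/L\Z$, with $C$ independent of $J$ and the $\alpha_j$. By density, \eqref{square} holds for all $g_j\in\LR q$. By duality and reflection it also holds for the conjugate exponent. We may therefore assume $q>2$.

\emph{Step 3: Besicovitch sets.} We use \cite[Chapter X, \S1, Theorem 1]{St}. For every $\epsilon>0$ there are $J$ planar rectangles $R_j$ of size $1\times J^{-1}$ with $|\bigcup R_j|<\epsilon$, such that suitable translates $\tilde R_j$, by two units along the long side, are pairwise disjoint.

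Sort the rectangles into classes according to the unit lattice square that contains the center, and to the arc that contains the direction of translation. The arcs are taken from a fixed partition of the circle into short arcs. The unions of the classes have bounded overlap, so one class satisfies
\begin{equation}\label{besi}
\Big|\bigcup R_j\Big|\le C\epsilon\sum|R_j|.
\end{equation}
We keep only this class. After a rigid motion and a dilation by a fixed factor, all $R_j$ and $\tilde R_j$ lie in one period cell, and the directions of translation are $(-1,2\alpha_j)$ with $\alpha_j\in[1,2]$. Since the kernel of $K_j$ is positive, $K_j1_{\tilde R_j}\ge c1_{R_j}$ with $c>0$ independent of $\epsilon$. H\"older's inequality and \eqref{square} give
\[
\sum|R_j|\le\Big|\bigcup R_j\Big|^{1-2/q}\Big\|\sum1_{R_j}\Big\|_{\LR{q/2}}\le C\Big|\bigcup R_j\Big|^{1-2/q}\Big(\sum|R_j|\Big)^{2/q}.
\]
For small $\epsilon$ this contradicts \eqref{besi}.
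\end{proof}

\section{Approximate system}

We treat Theorems \ref{thmMain} and \ref{thmBoth} together. Let $n\in\mathbb N$ be the order of the approximation. We distinguish two cases:
\begin{enumerate}
\item[(D)] $\mu_s>0$, $\delta:=0$, $(f,h)$ is as in Theorem \ref{thmMain}, and $P:=\exp\big(\int_\omega H^{-4}-n\big)$;
\item[(U)] $\mu_s=0$, $f=0$, $\delta$ and $h$ are as in Theorem \ref{thmBoth}, and $P:=0$.
\end{enumerate}
The potential $P$ keeps the plate off the wall and disappears as $n\to\infty$. Constants $C$ may depend on $L,\per,\mu_f,\mu_s,\delta$ and the norms of the data. They do not depend on $n$, or on the parameters $\lambda$ and $M$ introduced below.

\subsection{Galerkin problem}

Let $\cE_n$ be the space of real trigonometric polynomials on $\omega$ of degree at most $n$, and let $\cE_n^0$ be the subspace of those with mean zero. Choose a linear operator $\Pi_n\colon C^4(\overline\Omega)\to C^\infty(\overline\Omega)$ of finite rank with
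\[
\norm{c-\Pi_nc}_{C^3}\le e^{-n}\norm c_{C^4}.
\]
It is obtained by extension, mollification and truncation of a Fourier series. With $\chi(s):=3s^2-2s^3$, put
\[
V_n:=\big\{\Psi(x')\chi(s)+s^2(1-s)^2c(x',s)\ \big|\ \Psi\in(\cE_n)^2,\ c\in(\operatorname{range}\Pi_n)^2\big\}.
\]
For $H>0$ and an $\R^2$-valued field $b$ on $\overline\Omega$, define
\[
\mathcal J_Hb:=\mathcal C\big[b(x',z/H)\big],\qquad\zeta_b:=-\Div b(\cdot,1).
\]
If $b\in V_n$, then $\mathcal J_Hb$ is solenoidal, vanishes at $z=0$ and equals $\zeta_be_3$ at $z=H$. The map $\mathcal J_H$ is injective on $V_n$, and $b\mapsto\zeta_b$ maps $V_n$ onto $\cE_n^0$.

A \emph{solution of order $n$} with parameter $\lambda\in[0,1]$ is a pair $(\eta,a)\in\WS{1,2}(\T;\cE_n^0\times V_n)$ with $H>0$ and $\pt\eta=\zeta_a$, such that $u:=\mathcal J_Ha$ satisfies
\begin{equation}\label{gal}
\begin{aligned}
&\int_{\Omega_\eta(t)}\big((\pt u+(u\cdot\nabla)u)\cdot\varphi+\mu_f\nabla u:\nabla\varphi\big)\dd x\\
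&\quad+\int_\omega\big(\pt^2\eta\,\zeta+\Delta\eta\,\Delta\zeta+\mu_s\nabla\pt\eta\cdot\nabla\zeta-4PH^{-5}\zeta\big)\dd x'
=\lambda\int_{\Omega_\eta(t)}f_\eta\cdot\varphi\dd x+\lambda\langle h,\zeta\rangle
\end{aligned}
\end{equation}
for almost all $t$ and all $(\varphi,\zeta)=(\mathcal J_Hb,\zeta_b)$ with $b\in V_n$.

The field $u$ is solenoidal and transports the boundary. For $b\in\WS{1,2}(\T;V_n)$, Reynolds' theorem therefore turns \eqref{gal} into
\begin{equation}\label{gal2}
\frac{\mathrm d}{\mathrm dt}(U,\varphi)_H=\mathcal R(\varphi,\zeta)+4P\int_\omega H^{-5}\zeta\dd x'.
\end{equation}
Here $\mathcal R$ is formed with the forces $\lambda(f,h)$, and $\varphi$ is extended by $\zeta e_3$ above the plate. Taking $b=a$ in \eqref{gal}, we find that the energy
\[
E:=\tfrac12\big(\norm u_2^2+\norm{\pt\eta}_2^2+\norm{\Delta\eta}_2^2\big)+P
\]
satisfies
\begin{equation}\label{energy}
E'+\mu_f\norm{\nabla u}_2^2+\mu_s\norm{\nabla\pt\eta}_2^2=\lambda\int_{\Omega_\eta(t)}f_\eta\cdot u\dd x+\lambda\langle h,\pt\eta\rangle.
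\end{equation}

Let $M\ge1$. We call a sequence of solutions of orders $n\to\infty$, with arbitrary parameters $\lambda_n$, \emph{$M$-bounded} if $E\le M^3$ and $H\ge\delta$ for all of its members. The index $n$ is often omitted. For such solutions \eqref{Hass} holds, so Lemmas \ref{lemH} and \ref{lemU} apply with $v=\pt\eta$. Set
\[
D:=\norm{\nabla u}_2^2+\norm{\nabla\pt\eta}_2^2\ \text{ in case (D)},\qquad D:=\norm{\nabla u}_2^2\ \text{ in case (U)},\qquad\cD:=\int_\T D\dd t.
\]
In case (D) we have $\norm{f_\eta}_2\le CM^{1/2}\norm f_2$. By \eqref{U2}, the right-hand side of \eqref{energy} is at most $CM^{7/12}(\norm f_2+\norm h_{-1,2})D^{1/2}$ in modulus. In case (U), by \eqref{U1}, it is at most
\[
\norm h_4\norm H_2^{1/2}D^{1/2}\le CM^{1/4}\norm h_{1/2,2}D^{1/2}.
\]
Integrating \eqref{energy} over $\T$, we conclude that
\begin{equation}\label{diss}
\cD+\int_\T|E'|\dd t\le CM^{7/6}\ \text{ in case (D)},\qquad\cD+\int_\T|E'|\dd t\le CM^{1/2}\ \text{ in case (U)}.
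\end{equation}

In case (D), the bound $E\le M^3$ alone implies
\begin{equation}\label{gap}
H\ge c_M/n
\end{equation}
with $c_M>0$ independent of $n$. Indeed, it bounds $H$ in $C^{2/3}(\omega)$. If $\min H=\epsilon$, then $H\le2\epsilon$ on a disc of radius $c\epsilon^{3/2}$, with $c$ depending on $M$. Hence $c\epsilon^{-1}\le\int_\omega H^{-4}\le n+3\log M$, with another such $c$.

The next lemma allows test functions outside the Galerkin space.

\begin{lem}[Consistency]\label{lemCons}
Consider an $M$-bounded sequence. Let $B_n(t,x',z)\in\R^2$ vanish near $z=0$ and equal $\Psi_n(t,x')$ near $z=H_n$. Assume that the norms of $B_n$ in $\WS{1,\infty}(\T;C^7)$ grow at most polynomially in $n$. Assume further that $\Psi_n$ either takes values in $(\cE_n)^2$ or is a smooth function independent of $n$. Then $\varphi:=\mathcal CB_n$ and $\zeta:=-\Div\Psi_n$ satisfy
\[
\frac{\mathrm d}{\mathrm dt}\big[(U_n,\varphi)_{H_n}+r_n\big]=\mathcal R(\varphi,\zeta)+4P\int_\omega H_n^{-5}\zeta\dd x'+g_n,
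\]
with periodic functions $r_n\to0$ in $\LR\infty(\T)$ and $g_n\to0$ in $\LR1(\T)$.
\end{lem}

\begin{proof}
Put $b_n(t,x',s):=B_n(t,x',sH_n)$, so that $\varphi=\mathcal J_{H_n}b_n$. The field $b_n-\Psi_n\chi$ vanishes to second order at $s=0$ and $s=1$. Hence it equals $s^2(1-s)^2c_n$ for some $c_n$. Both $H_n$ and $\pt H_n$ lie in $\cE_n$ and are bounded in $\LR2(\omega)$. Therefore the norms of $c_n$ in $\WS{1,\infty}(\T;C^4)$ grow at most polynomially.

Let $\tilde\Psi_n$ be the projection of $\Psi_n$ onto $(\cE_n)^2$, and put $\tilde b_n:=\tilde\Psi_n\chi+s^2(1-s)^2\Pi_nc_n$. This field takes values in $V_n$, and $b_n-\tilde b_n=O(n^{-j})$ in $\WS{1,\infty}(\T;C^3)$ for every $j$. Since $H_n^{-1}=O(n)$, the same decay holds uniformly for $\mathcal J_{H_n}(b_n-\tilde b_n)$ and its first derivatives, and for $\zeta_{b_n-\tilde b_n}$ in $\WS{1,\infty}(\T;C^2)$. Insert $\tilde b_n$ into \eqref{gal2} and collect the differences in $r_n$ and $g_n$. They tend to zero because of $E\le M^3$, \eqref{diss} and $H_n^{-1}=O(n)$.
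\end{proof}

\subsection{A priori estimates}

The following estimate is the core of the article. Its constants do not depend on a lower bound for $H$, and the exponent $93/32$ is smaller than $3$.

\begin{lem}[Damped plate]\label{lemD}
In case (D), every $M$-bounded sequence satisfies
\[
\int_\T\norm{\nabla^3\eta}_2^2\dd t\le CM^{31/8},\qquad\lim_{n\to\infty}\int_\T P\dd t=0,\qquad\limsup_{n\to\infty}\,\sup_\T E\le CM^{93/32}.
\]
\end{lem}

\begin{proof}
Put
\[
X:=\int_\T\norm{\nabla^3H}_2^2\dd t,\qquad G:=\int_\T P\norm{\nabla H^{-2}}_2^2\dd t,\qquad R:=\max(M,X^{1/4}).
\]
Then $M\le R$, $X\le R^4$ and $\cD\le CR^{7/6}$. We use $b=\chi\nabla\eta$ in \eqref{gal2}, that is,
\[
B=\chi(z/H)\nabla H,\qquad\varphi=\mathcal CB,\qquad\zeta=-\Delta\eta.
\]
A horizontal derivative of $B$ either falls on a derivative of $H$, or produces a factor $\nabla H/H$ times a bounded function of $z/H$. Thus, in the fluid domain,
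\begin{equation}\label{point}
|\varphi|\le C\Big(\frac{|\nabla H|}H+w_2\Big),\qquad|\nabla'^2B|+H|\nabla'^2\pz B|\le Cw_3.
\end{equation}
We integrate \eqref{gal2} over $\T$. The term with $\mu_s$ is a time derivative and drops out. Since $4\int_\omega H^{-5}\zeta=-5\norm{\nabla H^{-2}}_2^2$, we obtain
\begin{equation}\label{entropy}
X+5G=\int_\T\big(\norm{\nabla\pt\eta}_2^2-\mu_fI_1+I_2+I_3+\lambda I_4\big)\dd t,
\end{equation}
where, with integrals over $\Omega_\eta(t)$,
\[
I_1:=\int\nabla u:\nabla\varphi,\quad I_2:=\int u\cdot\pt\varphi,\quad I_3:=\int u\otimes u:\nabla\varphi,\quad I_4:=\int f_\eta\cdot\varphi+\langle h,\zeta\rangle.
\]
The first term on the right of \eqref{entropy} contributes at most $\cD$.

\emph{The viscous term.} The field $u'$ vanishes on the whole boundary, and $\pz u_3=-\Div'u'$. Integration by parts therefore gives
\[
I_1=-\int u'\cdot\pz^3B+\int u'\cdot\big(\nabla'\pz\varphi_3-\Delta'\varphi'\big)+\int\nabla'u_3\cdot\nabla'\varphi_3.
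\]
The flux $Q:=\int_0^Hu'\dd z$ satisfies $\pt H=-\Div Q$, and $\pz^3B=-12H^{-3}\nabla H$. So the first integral equals
\[
12\int_\omega\frac{Q\cdot\nabla H}{H^3}\dd x'=6\frac{\mathrm d}{\mathrm dt}\int_\omega\frac{\mathrm dx'}H,
\]
and its integral over $\T$ vanishes. By \eqref{point} and $m\le Hd$, the other two integrals are bounded by $C\int_\omega d\,H^{1/2}w_3\dd x'$. With \eqref{H3} we get
\[
\Big|\int_\T I_1\dd t\Big|\le C\cD^{1/2}\big(MX+M^3X^{1/2}\big)^{1/2}\le CR^{37/12}.
\]

\emph{The inertia of the fluid.} We have $\pt\varphi=\mathcal C\pt B$, and $\pt B=\nabla\pt\eta$ at $z=H$. Integration by parts gives
\[
I_2=\int(\nabla'u_3-\pz u')\cdot\pt B-\frac12\int_\omega|\pt\eta|^2\Delta\eta\dd x'.
\]
Moreover, $|\pt B|\le C(|\nabla\pt\eta|+|\pt\eta||\nabla H|/H)$ and $\norm{\pt\eta}_4^2\le CD$. Hence, by \eqref{H1} and \eqref{H2},
\[
\norm{\pt B}_2^2\le C\int_\omega\big(H|\nabla\pt\eta|^2+w_2|\pt\eta|^2\big)\le CM^{3/2}D,\qquad\int_\omega|\pt\eta|^2|\Delta\eta|\le CM^{3/2}D.
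\]
It follows that $\int_\T|I_2|\dd t\le CM^{3/2}\cD\le CR^{8/3}$.

\emph{The convective term.} We have
\[
I_3=-\int(u\cdot\nabla)u\cdot\varphi-\int_\omega|\pt\eta|^2\Delta\eta\dd x',
\]
and the last integral has just been estimated. By \eqref{point}, the first is bounded by
\[
C\int_\omega m\,d\,w_2\dd x'+C\int_\omega m\,d\,\frac{|\nabla H|}H\dd x'.
\]
By \eqref{U3} and \eqref{H2},
\[
\int_\omega m\,d\,w_2\le\norm m_4\norm d_2\norm{w_2}_4\le CM^2D^{3/4}\norm{\nabla^3H}_2^{1/2}.
\]
By $m\le m^{1/3}(Hd)^{2/3}$, \eqref{H4} and $\norm m_2\le CM^{3/2}$,
\[
\int_\omega m\,d\,\frac{|\nabla H|}H\le\norm{H^{-1/3}\nabla H}_\infty\int_\omega m^{1/3}d^{5/3}\le CMD^{5/6}\norm{\nabla^3H}_2^{1/3}.
\]
H\"older's inequality in time now yields
\[
\int_\T|I_3|\dd t\le C\big(M^{3/2}\cD+M^2\cD^{3/4}X^{1/4}+M\cD^{5/6}X^{1/6}\big)\le CR^{31/8}.
\]

\emph{The forces.} By \eqref{point}, $\norm\varphi_2^2\le C\int_\omega(w_2+Hw_2^2)\le CM^4$. Therefore
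\[
\int_\T|I_4|\dd t\le C(M^{5/2}+X^{1/2})\le CR^{5/2}.
\]

\emph{Conclusion.} We have shown that $X+G\le CR^{31/8}$. If $R=X^{1/4}$, this reads $X\le CX^{31/32}$, so $R\le C$. In every case $R\le CM$, and thus
\[
X+G\le CM^{31/8}.
\]

Next we estimate $P$. By the volume constraint and \eqref{H1}, the set $\{H\ge1/2\}$ has measure at least $c/M$. Poincar\'e's inequality gives
\[
\int_\omega H^{-4}\le C_M\big(1+\norm{\nabla H^{-2}}_2^2\big),
\]
with $C_M$ independent of $n$. Let $n\ge4C_M$. At each time, either $\int_\omega H^{-4}\le n/2$ and $P\le e^{-n/2}$, or $\norm{\nabla H^{-2}}_2^2\ge n/(4C_M)$. Consequently,
\[
\int_\T P\dd t\le\per e^{-n/2}+4C_MG/n\longrightarrow0.
\]
Finally, \eqref{H1}, \eqref{U2} and \eqref{diss} give
\[
\sup_\T E\le\frac1\per\int_\T E\dd t+\int_\T|E'|\dd t\le C\Big(X^{3/4}+M^{1/6}\cD+M^{7/6}+\int_\T P\dd t\Big),
\]
and $X^{3/4}\le CM^{93/32}$.
\end{proof}

Without internal damping, the term $\norm{\nabla\pt\eta}_2^2$ in \eqref{entropy} is not controlled. As long as $H\ge\delta>0$, we can instead test with $\eta$, as in \cite{MS}. The volume constraint again makes the estimate sublinear in the energy.

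\begin{lem}[Undamped plate]\label{lemUn}
In case (U), every $M$-bounded sequence satisfies
\[
\limsup_{n\to\infty}\,\sup_\T E\le CM^{11/4}.
\]
\end{lem}

\begin{proof}
Let $\vartheta$ be smooth with $\vartheta(z)=0$ for $z\le\delta/4$ and $\vartheta(z)=1$ for $z\ge\delta/2$. We apply Lemma \ref{lemCons} to $B=\vartheta\Psi$ with $\Psi:=-\nabla\Delta^{-1}\eta$. Then $\zeta=\eta$ and $\varphi=(\Psi\,\pz\vartheta,\eta\vartheta)$, and
\[
\int_\T\norm{\Delta\eta}_2^2\dd t=\int_\T\Big(\norm{\pt\eta}_2^2+\lambda\langle h,\eta\rangle+\int_{\Omega_\eta(t)}\big(u\cdot\pt\varphi+(u\otimes u-\mu_f\nabla u):\nabla\varphi\big)\Big)\dd t+o(1).
\]
By \eqref{H1} and \eqref{U1},
\[
\norm{\pt\eta}_2^2\le CMD,\qquad\norm u_2^2+\norm{\pt\varphi}_2^2\le CM^2D,\qquad\norm{\nabla\varphi}_2\le CM^2.
\]
It remains to bound the convective term. The strip $0<z<\delta$ lies in the fluid domain. By Sobolev's inequality it contributes at most $CD\norm{\nabla\varphi}_2\le CM^2D$. For $z>\delta$ the integrand is $u_3\,u'\cdot\nabla\eta$. We have $\norm{\nabla\eta}_4^2\le\norm H_\infty\norm{w_2}_2\le CM^{5/2}$, so \eqref{U2} gives
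\[
\int|u_3||u'||\nabla\eta|\dd x\le\norm u_2\norm{\nabla\eta}_4\Big(\int_0^\infty\norm{U'(\cdot,z)}_4^2\dd z\Big)^{1/2}\le CM^{9/4}D.
\]
Together with \eqref{diss}, this yields
\[
\int_\T E\dd t\le C\big(M^{9/4}\cD+M^2\cD^{1/2}+M\big)+o(1)\le CM^{11/4}+o(1).
\]
The bound for $\int_\T|E'|\dd t$ in \eqref{diss} completes the proof.
\end{proof}

\subsection{Existence and convergence}

\begin{lem}[Existence]\label{lemEx}
There is an $M>1$, depending only on the quantities that enter $C$, with the following property. For all large $n$ there is a solution of order $n$ with $E\le M^3$ and $H\ge\delta$, for which $\lambda=1$ or $\min H=\delta$. In case (D) it has $\lambda=1$.
\end{lem}

\begin{proof}
Fix $M>1$ with $CM^{93/32}<M^3$, where $C$ is the constant of Lemma \ref{lemD} or Lemma \ref{lemUn}. For large $n$, no solution with $H\ge\delta$ then has $\sup E=M^3$.

In \eqref{gal}, the derivative $\pt a$ enters through the positive definite form $(\mathcal J_H\pt a,\mathcal J_Hb)_H$. Hence $y:=(\eta,a)$ is a solution if and only if
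\[
y'=F(y)+\lambda\Gamma(y)(f(t),h(t)).
\]
Here $F$ and the linear maps $\Gamma(y)$ depend smoothly on $y$ in the set $\{H>0\}$, and $F(0)=0$.

Let $A:=F'(0)$. The equation $y'=Ay$ is the Galerkin form of the homogeneous system \eqref{lin}, with the additional term $20P|_{H=1}\int_\omega\eta\zeta$. For a periodic solution, the energy identity gives $a=0$, and the choice $\zeta=\eta$ then gives $\eta=0$. So $\pt-A\colon\WS{1,2}(\T)\to\LR2(\T)$ is invertible, and the solutions of order $n$ are the fixed points of
\[
S_\lambda y:=(\pt-A)^{-1}\big(F(y)-Ay+\lambda\Gamma(y)(f,h)\big).
\]
Consider the open set
\[
\mathcal O:=\big\{y\in C(\T;\cE_n^0\times V_n)\ \big|\ \min H>\delta,\ \sup E<M^3\big\},
\]
where $E$ is regarded as a function of $y$. It contains $0$ for large $n$. The values of its elements lie in a compact subset of $\{H>0\}$; in case (D) this follows from \eqref{gap}. Therefore $\mathcal O$ is bounded and $S_\lambda$ is a compact homotopy on $\overline{\mathcal O}$.

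A fixed point on $\partial\mathcal O$ must have $\min H=\delta$. This is impossible in case (D), and in case (U) it is a solution as required. Suppose that there is no fixed point on $\partial\mathcal O$. For $\lambda=0$, \eqref{energy} gives $a=0$, and \eqref{entropy} then gives $\eta=0$. Since $S_0'(0)=0$, the Leray--Schauder degree of $I-S_0$ on $\mathcal O$ equals $1$. By homotopy invariance, $S_1$ has a fixed point in $\mathcal O$.
\end{proof}

\begin{lem}[Convergence]\label{lemConv}
Every $M$-bounded sequence has a subsequence along which $\lambda_n\to\lambda$, $\eta_n\to\eta$ uniformly, and $U_n\to U$ in $\LR2(\T\times\Omega_Z)$, where $Z>\sup_n\max H_n+1$. The limit is a weak solution to \eqref{sys} with forces $\lambda(f,h)$.
\end{lem}

\begin{proof}
The functions $\eta_n$ are bounded in $\LR\infty(\T;\WS{2,2}(\omega))\cap\WS{1,\infty}(\T;\LR2(\omega))$, so a subsequence converges uniformly. By \eqref{diss} we may also assume that $U_n\rightharpoonup U$ weakly-$*$ in $\LR\infty(\T;\LR2(\Omega_Z))$, and that
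\[
\nabla U_n'\rightharpoonup\nabla U',\qquad1_{\Omega^\T_{\eta_n}}\nabla u_n\rightharpoonup1_{\Omega^\T_\eta}\nabla u,\qquad\mu_s\nabla\pt\eta_n\rightharpoonup\mu_s\nabla\pt\eta\qquad\text{in }\LR2.
\]
The second limit is identified on compact sets that avoid the wall and the graph of $H$. Thus (i) and (ii) of Definition \ref{defWeak} hold, and $U(t)\in\cV(H(t))$ for almost all $t$. In case (D), Lemma \ref{lemD} gives $\eta\in\LR2(\T;\WS{3,2}(\omega))$, so $H(t)$ is Lipschitz continuous for almost all $t$. In case (U) we have $H\ge\delta$. Hence Lemma \ref{lemDense} applies to $H(t)$ for almost all $t$ in both cases.

Let $(\varphi,\zeta)$ be a test pair for $\eta$. For large $n$ it is also a test pair for $\eta_n$, and Lemma \ref{lemCons} applies to $B:=\int_0^z\varphi'$. On the support of $\zeta$ we have $H_n\ge\kappa$. By Lemma \ref{lemD}, the term with $P$ therefore tends to zero in $\LR1(\T)$. We obtain
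\begin{equation}\label{moment}
\frac{\mathrm d}{\mathrm dt}\big[(U_n,\varphi)_{H_n}+r_n\big]=\mathcal R_n(\varphi,\zeta)+o(1)\qquad\text{in }\LR1(\T),
\end{equation}
where $\mathcal R_n$ is formed with the solution of order $n$ and is bounded in $\LR2(\T)$. It follows that the functions $(U_n,\varphi)_{H_n}$ are precompact in $C(\T)$. They converge weakly to $(U,\varphi)_H$, so they converge to this function almost everywhere.

We apply this to a countable family of test fields that is dense among all test fields in the supremum norm. Every $\Phi\in\cV_0(H(t))$, multiplied by a cut-off function in time, is a test field. Hence, for all $t$ outside one null set,
\[
(U_n(t),\Phi)_{H_n(t)}\to(U(t),\Phi)_{H(t)}\qquad\text{for all }\Phi\in\cV_0(H(t)).
\]
Fix such a $t$, and consider a subsequence along which $D_n(t)$ is bounded. By Lemma \ref{lemComp}, $U_n(t)$ is precompact in $\LR2(\Omega_Z)$ along this subsequence, with limit points in $\cV(H(t))$. By Lemma \ref{lemDense}, the only possible limit point is $U(t)$. Since $U_n(t)$ is bounded in $\LR2(\Omega_Z)$, we conclude that for every $\epsilon>0$
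\[
\big(\norm{U_n(t)-U(t)}_{\LR2(\Omega_Z)}-\epsilon D_n(t)^{1/2}\big)_+\longrightarrow0\qquad\text{for almost all }t.
\]
By dominated convergence, $\limsup\norm{U_n-U}_{\LR2(\T\times\Omega_Z)}\le\epsilon\sup_n\cD_n^{1/2}$. Thus $U_n\to U$ strongly.

Extended by zero, $f_{\eta_n}$ converges to $f_\eta$ in $\LR2$. This is clear for continuous $f$ and follows in general by density. We can now integrate \eqref{moment} over $\T$ and pass to the limit, which gives (iii). Finally, (iv) follows from \eqref{energy} by weak lower semicontinuity.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thmMain}]
In case (D), Lemma \ref{lemEx} provides an $M$-bounded sequence with $\lambda_n=1$. By Lemma \ref{lemConv}, a subsequence converges to a weak solution. The estimate follows by lower semicontinuity from $E\le M^3$, \eqref{diss} and Lemma \ref{lemD}.
\end{proof}

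\begin{proof}[Proof of Proposition \ref{propContact}]
The right-hand side in (iv) vanishes by periodicity. So every weak solution has $\nabla u=0$, and hence $U=0$ and $\pt\eta=0$. If $\min H>0$, every smooth $\zeta$ with mean zero belongs to a test pair. Indeed, take $\varphi=\mathcal C(-\vartheta\nabla\Delta^{-1}\zeta)$ with $\vartheta$ as in the proof of Lemma \ref{lemUn} and $\delta=\min H$. Then (iii) gives $\eta=\eta_h$. Conversely, $(0,\eta_h)$ is a weak solution if $\min\eta_h>-1$. For $h\neq0$, the function $\eta_h$ has a negative minimum, which proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmBoth}]
We apply Lemmas \ref{lemEx} and \ref{lemConv} in case (U). Because $\eta_n$ converges uniformly, the limit satisfies $H\ge\delta$, and $\lambda=1$ or $\min H=\delta$. If $\lambda=0$, Proposition \ref{propContact} gives $H=1$, which contradicts $\min H=\delta$.
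\end{proof}

\begin{proof}[Proof of Theorem \ref{thmSmall}]
Put $\hat u:=u\circ\phi_\eta$ and $\hat p:=p\circ\phi_\eta$. We take the Piola transform $v$ of $u$ as the unknown:
\begin{equation}\label{piola}
v:=\big(H\hat u',\ \hat u_3-z\nabla\eta\cdot\hat u'\big),\qquad\hat u=\big(H^{-1}v',\ v_3+zH^{-1}\nabla\eta\cdot v'\big).
\end{equation}
Under $\phi_\eta$, the gradient becomes $\nabla_\eta:=\nabla-H^{-1}\nabla(z\eta)\,\pz$. One checks that $\Div v=H\nabla_\eta\cdot\hat u$, and that $v$ and $\hat u$ satisfy the same boundary conditions. Let $\mathrm T_\eta$ be the stress tensor formed with $\nabla_\eta$. Then \eqref{sys} holds if and only if $(v,\hat p,\eta)$ solves \eqref{lin} with right-hand side $(f+\mathcal N_1,h+\mathcal N_2)$, where
\begin{align*}
\mathcal N_1&:=\pt(v-\hat u)+zH^{-1}\pt\eta\,\pz\hat u-(\hat u\cdot\nabla_\eta)\hat u+\mu_f(\nabla_\eta\cdot\nabla_\eta\hat u-\Delta v)+(\nabla-\nabla_\eta)\hat p,\\
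\mathcal N_2&:=e_3\cdot\big(\mathrm T(v,\hat p)e_3-\mathrm T_\eta(\hat u,\hat p)\nu_\eta\big)\big|_{z=1}.
\end{align*}

We show that $\mathcal N:=(\mathcal N_1,\mathcal N_2)$ is analytic from a neighborhood of $0\in\mathcal X$ into $\mathcal Y$. In mixed norms, the first space refers to time. Let $\mathcal A$ be the space of functions on $\T\times\Omega$ for which
\[
\norm c_{\mathcal A}:=\norm c_{\LR\infty}+\norm{\nabla c}_{\LR\infty\LR4}+\norm{\pt c}_{\LR2\LR4}+\norm{\nabla^2c}_{\LR2\LR4}
\]
is finite. By the Gagliardo--Nirenberg inequality $\norm{\nabla c}_8^2\le C\norm c_\infty\norm c_{2,4}$, this is a Banach algebra up to equivalence of norms. Interpolation gives
\[
\mathcal S\subset\WS{1,2}(\T;\WS{3/2,2}(\omega))\cap\LR\infty(\T;\WS{5/2,2}(\omega)).
\]
Since $\WS{1/2,2}(\omega)\subset\LR4(\omega)$ and $\WS{3/2,2}(\omega)\subset\LR\infty(\omega)$, it follows that
\[
\norm\eta_{\mathcal A}+\norm{\nabla\eta}_{\mathcal A}+\norm{\pt\eta}_{\LR2\LR\infty}\le C\norm\eta_{\mathcal S}.
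\]
For small $\eta\in\mathcal S$, we thus have $H\ge1/2$, and $H^{-1}$ is given by a convergent power series in $\mathcal A$. So is $|\nu_\eta|^{-1}$, which covers the convention of \cite{CK}.

Next, $\mathcal U\subset\LR\infty\WS{1,2}\cap\LR2\LR\infty$ and $\WS{1,2}(\Omega)\subset\LR4(\Omega)$. By H\"older's inequality, multiplication by $c\in\mathcal A$ is bounded on each of the spaces
\[
\mathcal U,\qquad\LR2\WS{1,2},\qquad\LR\infty\LR2,\qquad\LR2\LR2,
\]
with norm at most $C\norm c_{\mathcal A}$. Consequently, \eqref{piola} is an analytic change of variables near $0\in\mathcal X$ whose derivative at $0$ is the identity. Moreover, $\nabla_\eta\hat u$ depends analytically on $(v,\eta)$ with values in $\LR2\WS{1,2}\cap\LR\infty\LR2$.

The second and third terms of $\mathcal N_1$ are products of a factor in $\LR2\LR\infty$ and a factor in $\LR\infty\LR2$. The other terms lie in $\LR2\LR2$ by the multiplier bounds. Finally, $\mathcal N_2$ is the trace of a function in $\LR2\WS{1,2}$. Hence $\mathcal N$ is analytic. By construction it vanishes to second order at $0$.

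Let $\mathcal L\colon\mathcal Y\to\mathcal X$ be the solution operator of Theorem \ref{thmLin}. Its norm is bounded independently of $\mu_s$, and $\mathcal N$ does not involve $\mu_s$. For small data, the map
\[
w\mapsto\mathcal L\big((f,h)+\mathcal N(w)\big)
\]
is therefore a contraction of a fixed small ball in $\mathcal X$. Its fixed point satisfies $\norm w_{\mathcal X}\le C\norm{(f,h)}_{\mathcal Y}$. After decreasing $\varepsilon$, this proves existence and uniqueness.

Now let $\mu_s=0$, and suppose that \eqref{Lq} holds. Given a trigonometric polynomial $h$, let $\hat u_\epsilon$ be the velocity that belongs to the forces $(0,\epsilon h)$. As $\epsilon\to0$, the fields $\epsilon^{-1}\hat u_\epsilon$ converge in $\mathcal U^3$ to the velocity component of $\mathcal L(0,h)$. By weak lower semicontinuity, \eqref{LqLin} holds. For $q\ne2$ this contradicts Theorem \ref{thmLin}.
\end{proof}

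\end{document}
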